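# A short proof of the diagonalization of the semi-infinite $q$-boson system with four boundary parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Diejen and Emsiz showed that the five-parameter hyperoctahedral Hall–Littlewood polynomials diagonalize a $q$-boson Hamiltonian on the half-line. Their proof takes a limit of the Pieri and evaluation formulas for Koornwinder polynomials. We give a direct proof from the Gram–Schmidt definition, using operators that add one variable. Two commutation relations account for the bulk of the lattice, and one partial fraction expansion accounts for the boundary. The orthogonality relations and the norms follow from the same argument.

## 1. The theorem and its earlier proofs

### 1.1. Statement

Fix $0<q<1$ and $t_1,\dots,t_4\in(-1,1)\setminus\{0\}$. Put $t=t_1t_2t_3t_4$ and
$$u(z)=\prod_{r=1}^4(1-t_rz)=1-e_1z+e_2z^2-e_3z^3+tz^4 .$$
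Write $[k]=(1-q^k)/(1-q)$, $[k]!=[1]\cdots[k]$ and $(a)_k=\prod_{i=0}^{k-1}(1-aq^i)$.

**The polynomials.** Let $A_n$ be the algebra of Laurent polynomials in $x_1,\dots,x_n$ that are invariant under permutations and inversions of the variables, with $A_0=\mathbb C$. Denote its unit by $1_n$, and put $E_n=\sum_j(x_j+x_j^{-1})$.

Let $\Lambda_n$ be the set of integer vectors $\lambda_1\ge\dots\ge\lambda_n\ge0$. The orbit sums $M_\lambda$ of the monomials $x^\lambda$, $\lambda\in\Lambda_n$, form a basis of $A_n$. Write $\mu\le\lambda$ if $\mu_1+\dots+\mu_r\le\lambda_1+\dots+\lambda_r$ for all $r$. Define
$$\kappa(z,y)=\frac{(1-qzy)(1-qz/y)}{(1-zy)(1-z/y)},\qquad c(z;y_1,\dots,y_j)=\frac{u(z)}{1-z^2}\prod_{i=1}^j\kappa(z,y_i),$$
$$\Delta_n=\prod_{i=1}^n\frac1{c(x_i;x_{i+1},\dots,x_n)},\qquad \langle f,g\rangle_n=\frac1{2^nn!}\int f\,\bar g\,|\Delta_n|^2 .$$
The integral is over the torus $|x_j|=1$ with normalized Haar measure. Since the parameters are real, $|\Delta_n|^2$ is invariant under permutations and inversions.

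The *hyperoctahedral Hall–Littlewood polynomial* $p_\lambda$ is the unique element of $M_\lambda+\operatorname{span}\{M_\mu:\mu<\lambda\}$ orthogonal to every $M_\mu$ with $\mu<\lambda$.

**The Hamiltonian.** Let $m_l$ be the number of parts of $\lambda$ equal to $l$. Whenever $\lambda$ is given, we abbreviate
$$m=m_0,\qquad k=m_1 .$$
Let $\lambda^{l\to l'}$ be the partition obtained by changing one part $l$ to $l'$. Terms containing it are omitted if $m_l=0$. Put
$$\alpha_{m,k}=\frac{1-tq^{2m+k-1}}{(1-tq^{2m-2})(1-tq^{2m-1})},\qquad \theta_m=\frac{1-tq^{m-1}}{(1-tq^{2m-1})(1-tq^{2m})}\qquad(m\ge1),$$
with $\alpha_{0,k}=0$ and $\theta_0=1/(1-t)$. For $m\ge 0$ put
$$\pi_m=\prod_{1<r\le4}(1-t_1t_rq^m),\qquad \rho_m=\prod_{1<r<r'\le4}(1-t_rt_{r'}q^m),\qquad a_m=[m+1]\,\theta_m\pi_m\rho_m .$$

The $n$-particle Hamiltonian of [1, §§3.2–3.3], with removable singularities cancelled, acts on functions on $\Lambda_n$ by
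$$(H_nf)(\lambda)=V_{m,k}f(\lambda)+\sum_{l\ge0}v_l\,f(\lambda^{l\to l+1})+\sum_{l\ge1}[m_l]\,f(\lambda^{l\to l-1}).$$
Here
$$v_0=\alpha_{m,k}a_{m-1},\qquad v_1=[k](1-tq^{2m+k-1}),\qquad v_l=[m_l]\quad(l\ge2),$$
$$V_{m,k}=[k]q^m\Bigl(\frac t{t_1}+t_1(1-\theta_m\rho_m)\Bigr)+[m]\Bigl(t_1+\frac{q^{1-m}}{t_1}(1-\alpha_{m,k}\pi_{m-1})\Bigr),$$
and the second summand of $V_{m,k}$ is zero if $m=0$. The weights of [1] are $\mathcal N_\lambda=I_m/\nu_\lambda$, where
$$I_m=\frac{(tq^{m-1})_m}{[m]!\prod_{r<r'}(t_rt_{r'})_m},\qquad \nu_\lambda=(tq^{2m})_k\prod_{l\ge1}[m_l]! .$$
These numbers are positive, and cancelling common factors gives
$$I_0=1,\qquad I_m=a_mI_{m+1}.\tag{1}$$

**Theorem** (van Diejen–Emsiz [1]; the orthogonality relations are due to Venkateswaran [2]).

**(a)** *The function $\phi(\lambda)=p_\lambda/\mathcal N_\lambda$ satisfies $H_n\phi=E_n\phi$. In particular, at $x_j=e^{i\xi_j}$ it is an eigenfunction with eigenvalue $2\sum_j\cos\xi_j$, for every $\xi\in\mathbb R^n$.*

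**(b)** *One has $\langle p_\mu,p_\lambda\rangle_n=\delta_{\mu\lambda}\mathcal N_\lambda$. The map $f\mapsto\sum_\lambda f(\lambda)p_\lambda$ is unitary from $\ell^2(\Lambda_n,\mathcal N)$ onto the completion of $A_n$, and it carries $H_n$ to multiplication by $E_n$.*

Part (a) is the main result of [1].

### 1.2. Earlier proofs

The proof in [1] quotes the Pieri formula and the principal specialization formula for the six-parameter Koornwinder polynomials [3], takes a limit, and renormalizes. The difficulty lies in the quoted formulas. Van Diejen proved them for a self-dual subfamily [4, 5]. They were extended to all parameters by Sahi's duality theorem [6], which uses the double affine Hecke algebra. Rains [7] later gave another route to evaluation and duality, through $BC_n$ interpolation polynomials.

The case $t_3=t_4=0$ was obtained by the same kind of limit in [8]. Its finite-lattice analogue has a proof by double affine Hecke algebras at critical level [9]. Wheeler and Zinn-Justin [10] constructed the polynomials with two boundary parameters from a lattice model. They note that the obvious four-parameter extension of that model does not produce the polynomials considered here. We know of no earlier proof of (a) with all four parameters that avoids the theory of Koornwinder polynomials.

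### 1.3. What is new

The new contribution is a proof of the full theorem that assumes no result about Koornwinder or Hall–Littlewood polynomials. It needs no sixth parameter, difference operator, duality or Hecke algebra. Its key step is the boundary identity (5), which reduces the whole boundary interaction to three terms in the expansion of one rational function at $0$ and at $\infty$.

Several ideas are borrowed, although everything we use is proved below.

- The operators $B_l$ are hyperoctahedral analogues of the recursion for ordinary Hall–Littlewood polynomials in [11, Ch. III, §2] and of Jing's vertex operators [12]. Relation (3) and the use of partial fractions are classical in that setting.
- The product (10) is a recursive form of Venkateswaran's explicit formula, and Section 5 condenses her method of treating one variable at a time [2].
- The special point used in Section 4 is the principal specialization point that also appears in [1].

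## 2. Adding one particle

For $l\in\mathbb Z$ and $g\in A_{n-1}$, define
$$B_lg=\sum_{i=1}^n\ \sum_{z=x_i^{\pm1}}z^{-l}\,c(z;\hat x_i)\,g(\hat x_i),$$
where $\hat x_i$ is the list of variables with $x_i$ omitted.

This rational function is invariant. Its denominators are cleared by the anti-invariant polynomial
$$\prod_i(x_i-x_i^{-1})\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1}).$$
Every anti-invariant Laurent polynomial is divisible by this one, since it vanishes when $x_i=\pm1$ or $x_i=x_j^{\pm1}$. Hence $B_l$ maps $A_{n-1}$ to $A_n$.

Let $E$ denote multiplication by $E_n$ on each $A_n$.

**Lemma 1.** *For all $l$,*
$$EB_l=B_lE+B_{l+1}+B_{l-1},\tag{2}$$
$$B_lB_{l+1}=qB_{l+1}B_l .\tag{3}$$

*Proof.* Relation (2) holds because $E_n=E_{n-1}(\hat x_i)+z^{-1}+z$ for $z=x_i^{\pm1}$.

For (3), expand $(B_lB_{l+1}-qB_{l+1}B_l)g$ as a sum over $z=x_i^{\pm1}$ and $w=x_j^{\pm1}$ with $i\ne j$. If $y$ denotes the remaining variables, the summand is
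$$\frac{(z-qw)(w-qz)}{w-z}\cdot\frac{1-qzw}{1-zw}\,(zw)^{-l-1}c(z;y)\,c(w;y)\,g(y).$$
It is antisymmetric in $z$ and $w$, so the sum vanishes. ∎

## 3. The boundary identity

**Lemma 2.** *Let $m\ge0$ and $s=q^m$. Then*
$$B_11_m=(1-ts^2)E_{m+1}-[m+1](e_1-e_3s),\tag{4}$$
$$B_01_m=a_m1_{m+1}+b_mB_11_m-ts^2B_21_m+\gamma_mB_1E_m,\tag{5}$$
*where $b_m=\theta_ms^2(e_3-e_1ts)$, $\gamma_0=0$, and $\gamma_m=(1-q)ts^2/(q-ts^2)$ for $m\ge1$.*

*Proof.* Take $x_1,\dots,x_{m+1}$ generic. Write $E=E_{m+1}$ and $N=[m+1]$, so that $(1-q)N=1-qs$. For $z=x_i^{\pm1}$ put
$$w_z=\frac1{1-z^2}\prod_{j\ne i}\kappa(z,x_j),$$
and let $S_j=\sum_zw_zz^{-j}$, summed over all $2m+2$ values of $z$. Then
$$B_l1_m=S_l-e_1S_{l-1}+e_2S_{l-2}-e_3S_{l-3}+tS_{l-4}.\tag{6}$$

*Step 1: the sums $S_j$.* Let $G(\zeta)=\prod_{j=1}^{m+1}\kappa(\zeta,x_j)$. We claim that
$$\frac{G(\zeta)-qs}{(1-q)(1-q\zeta^2)}=\sum_z\frac{w_z}{1-\zeta/z}.\tag{7}$$
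Indeed, $\kappa(\zeta,y)=q$ when $q\zeta^2=1$, so the left side has no poles at those two points. Both sides have the same simple poles and residues at $\zeta=x_i^{\pm1}$, and both vanish at infinity.

Define $F$ by the first of the expansions
$$G=1+(1-q)(E\zeta+F\zeta^2)+O(\zeta^3),\qquad \frac1G=1-(1-q)(E\zeta+\tilde F\zeta^2)+O(\zeta^3).$$
The second then holds with $\tilde F=F-(1-q)E^2$. Also $\kappa(1/(q\zeta),y)=q^2/\kappa(\zeta,y)$, so $G(1/(q\zeta))=q^2s^2/G(\zeta)$. Expand (7) at $\zeta=0$, first as it stands and then with $\zeta$ replaced by $1/(q\zeta)$:
$$\sum_{j\ge0}S_j\zeta^j=\frac{N+E\zeta+F\zeta^2+O(\zeta^3)}{1-q\zeta^2},$$
$$-\sum_{j\ge1}S_{-j}(q\zeta)^j=s(q\zeta)^2\,\frac{N+qs(E\zeta+\tilde F\zeta^2)+O(\zeta^3)}{1-q\zeta^2}.$$
Therefore
$$S_0=N,\qquad S_1=E,\qquad S_2=F+qN,$$
$$S_{-1}=0,\qquad S_{-2}=-sN,\qquad S_{-3}=-s^2E,\qquad qS_{-4}=-sN-s^2\tilde F .$$
Substituting in (6) with $l=1$ gives (4). In the following combination of the cases $l=0$ and $l=2$, the term $F$ cancels:
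$$K:=qB_01_m+ts^2B_21_m=(1-q)ts^2E^2+s^2(qe_3-te_1)E+N(q-ts)(1-e_2s+ts^2).\tag{8}$$

*Step 2: eliminating $E^2$.* We compute
$$L:=(1-ts^2)K-(1-q)ts^2\,EB_11_m$$
in two ways. By (2) and the definition of $K$,
$$L=(q-ts^2)(B_01_m+ts^2B_21_m)-(1-q)ts^2B_1E_m.\tag{9}$$
If we use (4) and (8) instead, the terms in $E^2$ cancel, and the coefficient of $E$ is
$$s^2\bigl[(1-ts^2)(qe_3-te_1)+t(1-qs)(e_1-e_3s)\bigr]=s^2(q-ts)(e_3-e_1ts).$$
Thus, using (4) once more to eliminate $E$,
$$\begin{aligned}L&=(q-ts)\bigl\{s^2(e_3-e_1ts)E+N(1-ts^2)(1-e_2s+ts^2)\bigr\}\\&=\frac{q-ts}{1-ts^2}\bigl\{s^2(e_3-e_1ts)B_11_m+N\,\Pi\bigr\},\end{aligned}$$
where
$$\Pi=(1-ts^2)^2(1-e_2s+ts^2)+s^2(e_1-e_3s)(e_3-e_1ts).$$

*Step 3: factoring $\Pi$.* The classical resolvent cubic of a quartic is
$$(X-t_1t_2-t_3t_4)(X-t_1t_3-t_2t_4)(X-t_1t_4-t_2t_3)=(X^2-4t)(X-e_2)+e_1e_3X-e_3^2-e_1^2t .$$
Put $X=s^{-1}+ts$ and multiply by $s^3$. The right side becomes $\Pi$. The left side becomes $\pi_m\rho_m$, because $s(X-t_1t_2-t_3t_4)=(1-st_1t_2)(1-st_3t_4)$, and likewise for the other two factors.

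Now compare with (9) and divide by $q-ts^2$. Since $\theta_m=(q-ts)/\bigl((q-ts^2)(1-ts^2)\bigr)$, this gives (5). The divisor is nonzero for $m\ge1$. For $m=0$ neither side of (5) depends on $q$, so we may assume $q\neq t$. ∎

## 4. The recurrence

For $\lambda\in\Lambda_n$ define
$$Q_\lambda=B_{\lambda_1}B_{\lambda_2}\cdots B_{\lambda_{n-m}}1_m\in A_n.\tag{10}$$
Only the positive parts of $\lambda$ contribute operators. We write $Q^{l\to l'}$ for the polynomial indexed by $\lambda^{l\to l'}$.

**Proposition 3.** *For every $\lambda\in\Lambda_n$,*
$$EQ_\lambda=V_{m,k}Q_\lambda+\alpha_{m,k}Q^{0\to1}+[k]a_mQ^{1\to0}+\sum_{l\ge1}v_lQ^{l\to l+1}+\sum_{l\ge2}[m_l]Q^{l\to l-1}.\tag{11}$$

*Proof.* For $r\ge1$, Lemma 1 gives
$$EB_l^r=B_l^rE+[r]\bigl(B_{l+1}B_l^{r-1}+B_l^{r-1}B_{l-1}\bigr).$$
Write $Q_\lambda=YB_1^k1_m$, where $Y$ collects the factors $B_l$ with $l\ge2$. Moving $E$ to the right gives
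$$EQ_\lambda=\sum_{l\ge1}[m_l]Q^{l\to l+1}+\sum_{l\ge2}[m_l]Q^{l\to l-1}+[k]YB_1^{k-1}B_01_m+YB_1^kE_m .$$
The third term is absent if $k=0$. Otherwise, by (5) and (3), it equals
$$[k]\bigl(a_mQ^{1\to0}+b_mQ_\lambda-tq^{2m+k-1}Q^{1\to2}+\gamma_mYB_1^kE_m\bigr).$$

The terms in $YB_1^kE_m$ vanish if $m=0$. For $m\ge1$ their total coefficient is
$$1+[k]\gamma_m=\frac{1-tq^{2m+k-1}}{1-tq^{2m-1}},$$
and (4), with $m-1$ in place of $m$, gives
$$(1+[k]\gamma_m)\,YB_1^kE_m=\alpha_{m,k}\bigl(Q^{0\to1}+[m](e_1-e_3q^{m-1})Q_\lambda\bigr).$$
This proves (11) with $V_{m,k}$ replaced by
$$D_{m,k}=[k]\,\theta_mq^{2m}(e_3-e_1tq^m)+[m]\,\alpha_{m,k}(e_1-e_3q^{m-1}).\tag{12}$$

To see that $D_{m,k}=V_{m,k}$, we evaluate at one point. Let $\tau^{(j)}=(t_1,qt_1,\dots,q^{j-1}t_1)$. At $x=\tau^{(j+1)}$ no denominator in the definition of $B_lg$ vanishes, and only the term $z=q^jt_1$ survives. Indeed, $u(z)=0$ for $z=1/t_1$. For each remaining $z$, the number $qz$ is another coordinate or the inverse of one, so a factor $\kappa$ vanishes. The surviving term telescopes:
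$$c(q^jt_1;\tau^{(j)})=\frac{(1-q^jt_1^2)\pi_j}{1-q^{2j}t_1^2}\cdot\frac{1-q^{2j}t_1^2}{1-q^jt_1^2}\cdot[j+1]=[j+1]\pi_j .$$
Hence
$$Q_\lambda(\tau^{(n)})=\prod_{j=m}^{n-1}(q^jt_1)^{-\lambda_{n-j}}[j+1]\pi_j\ne0.\tag{13}$$

Take $\lambda=(1^k,0^m)$, so that $n=m+k$. Evaluate the recurrence just proved at $\tau^{(n)}$ and divide by (13):
$$D_{m,k}=E_n(\tau^{(n)})-[m]\alpha_{m,k}\pi_{m-1}\frac{q^{1-m}}{t_1}-[k]\theta_m\rho_mq^mt_1-[k](1-tq^{m+n-1})\frac{q^{1-n}}{t_1}.$$
Since
$$E_n(\tau^{(n)})=[m]\Bigl(t_1+\frac{q^{1-m}}{t_1}\Bigr)+[k]\Bigl(q^mt_1+\frac{q^{1-n}}{t_1}\Bigr),$$
the right side is $V_{m,k}$. ∎

## 5. Identification of the polynomials

**Proposition 4.** *One has $Q_\lambda=\nu_\lambda p_\lambda$. Moreover, if $\mu$ is at most $\lambda$ in lexicographic order, then*
$$\langle M_\mu,Q_\lambda\rangle_n=\delta_{\mu\lambda}\langle1_m,1_m\rangle_m.\tag{14}$$

*Proof.* For $n\ge1$, $d\ge0$ and $f\in A_n$ of degree at most $d$ in $x_1$, let $T_df\in A_{n-1}$ be the coefficient of $x_1^d$. By invariance it is also the coefficient of $x_1^{-d}$. Write $\lambda^-=(\lambda_2,\dots,\lambda_n)$. Then $T_dM_\mu=\delta_{\mu_1d}M_{\mu^-}$ when $\mu_1\le d$, and $Q_\lambda=B_{\lambda_1}Q_{\lambda^-}$ when $\lambda\ne0$. For $\lambda=0$ all claims are trivial.

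*Orthogonality.* For $f$ as above and $g\in A_{n-1}$ we claim that
$$\langle f,B_dg\rangle_n=\langle T_df,g\rangle_{n-1}.\tag{15}$$
By invariance, the $2n$ terms of $B_dg$ contribute equally to the integral. Since $\Delta_n(z,y)=\Delta_{n-1}(y)/c(z;y)$, the left side is
$$\frac{2n}{2^nn!}\int\frac{z^df(z,y)}{c(z;y)}\;\overline{g(y)}\,|\Delta_{n-1}(y)|^2 .$$
For $y$ on the torus, $z^df(z,y)/c(z;y)$ is holomorphic on $|z|\le1$, with value $T_df(y)$ at $z=0$. Averaging over $|z|=1$ proves (15).

Taking $d=\lambda_1$ gives $\langle M_\mu,Q_\lambda\rangle_n=\delta_{\mu_1\lambda_1}\langle M_{\mu^-},Q_{\lambda^-}\rangle_{n-1}$, and (14) follows by induction. In particular, $Q_\lambda$ is orthogonal to every $M_\mu$ with $\mu<\lambda$.

*Triangularity.* Expand (10). Each term is a product of factors $\kappa$ and of factors
$$\frac{z_j^{-\lambda_j}u(z_j)}{1-z_j^2}\qquad(1\le j\le n-m),$$
where $z_j=x_{i_j}^{\pm1}$ and the indices $i_j$ are distinct. Fix a generic $x$, multiply $x_1,\dots,x_r$ by $R$, and let $R\to\infty$. The factors $\kappa$ stay bounded. The $j$th displayed factor is constant if $i_j>r$. Otherwise it is $O(R^{\max(\lambda_j,\,2-\lambda_j)})=O(R^{\lambda_j})$, because $\lambda_j\ge1$. Hence $Q_\lambda=O(R^{\lambda_1+\dots+\lambda_r})$ for every $r$. So $Q_\lambda$ contains $M_\mu$ only if $\mu\le\lambda$.

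*Leading coefficient.* Let $1\le l\le d$, and let $g\in A_{n-1}$ have degree at most $d$ in each variable. Then the same bound holds for $B_lg$, and
$$T_dB_lg=qB_lT_dg+\delta_{ld}\,(1-\delta_{d1}tq^{2n-2})\,g,\tag{16}$$
where the first term is omitted if $n=1$. To see this, let $x_1\to\infty$ in $x_1^{-d}B_lg$. The terms with $i\ne1$ give $qB_lT_dg$, because $\kappa(z,x_1)\to q$. The terms of $B_lg$ with $z=x_1^{-1}$ and $z=x_1$ are, respectively,
$$x_1^l\,(1+o(1))\,g\qquad\text{and}\qquad x_1^{2-l}\,(-tq^{2n-2}+o(1))\,g .$$
These give the second term of (16).

Now let $d=\lambda_1\ge1$ and $r=m_d$. Use (16) to move $T_d$ through (10), noting that it kills constants:
$$T_dQ_\lambda=\sum_{i=0}^{r-1}q^i(1-\delta_{d1}tq^{2n-2i-2})\,Q_{\lambda^-}=[r](1-\delta_{d1}tq^{2n-r-1})\,Q_{\lambda^-}=\frac{\nu_\lambda}{\nu_{\lambda^-}}Q_{\lambda^-}.$$
The last equality uses $r=k$ and $n=m+k$ when $d=1$. By induction, the coefficient of $x^\lambda$ in $Q_\lambda$ is $\nu_\lambda$.

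Thus $Q_\lambda/\nu_\lambda$ has the properties that define $p_\lambda$. ∎

## 6. Proof of the theorem

**(a)** By Proposition 4, $\phi(\lambda)=Q_\lambda/I_m$. Divide (11) by $I_m$. Only two terms change the number of zero parts, and by (1) they become
$$\frac{\alpha_{m,k}Q^{0\to1}}{I_m}=\alpha_{m,k}a_{m-1}\,\phi(\lambda^{0\to1}),\qquad \frac{[k]a_mQ^{1\to0}}{I_m}=[k]\,\phi(\lambda^{1\to0}).$$
The result is $E_n\phi(\lambda)=(H_n\phi)(\lambda)$. This is an identity of Laurent polynomials, so it holds at every point of the torus.

**(b)** Take the inner product of $1_{m+1}$ with (5). By (15), the left side gives $\langle1_m,1_m\rangle_m$, and the terms containing $B_1$ or $B_2$ give zero. Hence
$$\langle1_m,1_m\rangle_m=a_m\langle1_{m+1},1_{m+1}\rangle_{m+1},$$
and (1) shows that $\langle1_m,1_m\rangle_m=I_m$. This recovers the Hall–Littlewood case of Gustafson's integral [13, 2].

To compute $\langle p_\mu,p_\lambda\rangle_n$ we may assume that $\mu$ is at most $\lambda$ lexicographically. The other orbit sums occurring in $p_\mu$ are lexicographically smaller still, so Proposition 4 gives
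$$\langle p_\mu,p_\lambda\rangle_n=\delta_{\mu\lambda}I_m/\nu_\lambda=\delta_{\mu\lambda}\mathcal N_\lambda .$$

The $p_\lambda$ span $A_n$, so $Uf=\sum_\lambda f(\lambda)p_\lambda$ is unitary, with $(U^{-1}h)(\lambda)=\langle h,\phi(\lambda)\rangle_n$. The function $E_n$ is real and bounded on the torus, and $H_n$ has real coefficients. By (a),
$$(U^{-1}E_nh)(\lambda)=\langle h,E_n\phi(\lambda)\rangle_n=(H_nU^{-1}h)(\lambda).$$
Therefore $H_n=U^{-1}E_nU$. ∎

**Remark.** Formula (12) writes the boundary potential symmetrically in $t_1,\dots,t_4$. The assumption $t_r\neq0$ was needed only to compare it with $V_{m,k}$. With (12) as the potential, the proof covers all $t_r\in(-1,1)$, including the three- and two-parameter models of [1, §4], without taking limits.
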